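\documentclass[envcountsame,fleqn]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\NC}{\mathrm{NC}^1}
\newcommand{\FNC}{\mathrm{FNC}^1}
\newcommand{\cNC}{\#\mathrm{NC}^1}
\newcommand{\cAC}{\#\mathrm{AC}^0}
\newcommand{\cBW}{\#\mathrm{BWBP}}
\newcommand{\GapNC}{\mathrm{GapNC}^1}
\newcommand{\cPref}{\#\Pi_1^{\mathrm{prefix}}}
\newcommand{\cSucc}{\#\Pi_1^{\mathrm{succ}}}
\newcommand{\cTree}{\#\Pi_1^{\mathrm{tree}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}

\title{Bounded Width Suffices for $\cNC$ Functions,\\ up to a Power of Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
Whether Barrington's theorem extends to counting, that is, whether $\cBW=\cNC$, has been open since the work of Caussinus, McKenzie, Th\'erien and Vollmer. We prove that it does up to a normalization depending only on the input length. For every $f\in\cNC$ there is a constant $c$ such that $2^{n^c}\cdot f$ is exactly the number of accepting paths of a uniform branching program of polynomial length and constant width. The width is independent of $f$. It follows that the two models compute the same functions over the semiring of nonnegative dyadic rationals. We also capture both classes by syntactic fragments in the framework of Durand, Haak, Kontinen and Vollmer. There the theorem says that counting along a binary tree can be replaced by counting along a line, at the price of one unused relation variable.
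\end{abstract}

\section{Introduction}

Barrington's theorem \cite{Bar89} states that branching programs of constant width and polynomial length decide exactly the languages in $\NC$. Both models have natural counting versions. The functions in $\cNC$ count proof trees of $\NC$ circuits; equivalently, they are computed by arithmetic formulae of logarithmic depth over $\N$. The functions in $\cBW$ count accepting paths of nondeterministic programs of constant width. Caussinus, McKenzie, Th\'erien and Vollmer \cite{CMTV98} showed that
\[
\FNC\subseteq\cBW\subseteq\cNC
\]
and left open whether either inclusion is strict; see also \cite{All04,DMRTV12}. The classes are close, since $\cNC$ has Boolean circuits of depth $O(\log n\log^* n)$ by a theorem of Jung \cite{Jun85}.

Counting classes can also be studied through logic. Following Saluja, Subrahmanyam and Thakur \cite{SST95}, one counts the assignments to free second-order variables that satisfy a first-order formula. Durand, Haak, Kontinen and Vollmer \cite{DHKV16} identified $\cAC$ with a fragment $\cPref$, obtained by restricting the arguments at which these variables occur. They asked for a characterization of $\cNC$ in this framework or an extension of it. Durand, Haak and Vollmer \cite{DHV18} later gave one by adding a recursion scheme to the logic.

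The goal of the present paper is a counting version of Barrington's theorem. Our main result, Theorem~\ref{thm-main}, is that
\begin{equation}\label{eq-main}
f\in\cNC\quad\Longrightarrow\quad 2^{n^c}\cdot f\in\cBW\quad\text{for some constant } c,
\end{equation}
where $n$ is the input length. If the weight $\frac12$ is allowed in both models, they compute exactly the same functions (Corollary~\ref{cor-dyadic}). On the logical side we restrict the arguments of the counted variables in two further ways and obtain
\begin{equation}\label{eq-chain}
\cAC=\cPref\ \subsetneq\ \cSucc=\cBW\ \subseteq\ \cTree=\cNC .
\end{equation}
By (\ref{eq-main}), the last inclusion can be reversed up to the factor contributed by one unused relation variable.

Two earlier results put (\ref{eq-main}) in context. First, Ben-Or and Cleve \cite{BC92} simulate formulae in width three over any \emph{ring}. This makes every $f\in\cNC$ a difference of two $\cBW$ functions \cite{CMTV98}, and so yields a path count equal to $f$ plus an exponentially large \emph{summand}. Such a summand obscures the zeros of $f$ and the ratios between its values. A \emph{factor} preserves both on inputs of equal length. Second, subtraction cannot be removed by an identity between formal polynomials. Arvind, Joglekar and Srinivasan \cite{AJS09} showed that, for each fixed width, some monotone formulae of constant depth have no monotone circuits of that width and polynomial size. Our simulation escapes this bound because the inputs are Boolean, so the program can compute its own coefficients.

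We do not remove the factor $2^{n^c}$. The equality $\cBW=\cNC$ over $\N$ remains open, and so does $\cNC=\FNC$.

The paper proceeds as follows. Section~\ref{sect-prelim} fixes the models. Section~\ref{sect-logic} introduces programs with computed coefficients and proves (\ref{eq-chain}). In Sect.~\ref{sect-estimates} we estimate the value of every gate of a formula. Section~\ref{sect-main} uses these estimates to prove the main theorem, and Sect.~\ref{sect-gap} extends it to differences. Open questions are collected in Sect.~\ref{sect-conclusion}.

The idea of the proof is to apply the simulation of Ben-Or and Cleve to the \emph{errors} of the estimates. All its matrices are then so close to the identity that their negative entries can be absorbed by an offset smaller than the value being computed. Absorbing negative entries by an offset goes back to Turakainen \cite{Tur69}; what matters here is the size of the offset. The estimates use signed digits and on-line arithmetic \cite{Avi61,TE77}, combined with the usual evaluation of formulae by alternating machines \cite{Ruz81,Bus87}. Multiplicative approximation of the larger class $\#\mathrm{SAC}^1$ within $\mathrm{AC}^1$ is studied in \cite{CHW26}.

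\section{Definitions and Preliminaries}\label{sect-prelim}

Inputs are binary strings $w$ of length $n\ge2$; the finitely many shorter strings are ignored throughout. As in \cite{DHKV16}, $w$ is represented by a structure $\mathcal A_w$ with universe $\{0,\dots,n-1\}$ and built-in $\le$, $\mathrm{BIT}$ and $\min$. A $k$-tuple $\bar y$ is identified with a number below $n^k$. All logarithms are to base two.

The class $\NC$ is the uniform one, equal to alternating logarithmic time \cite{Ruz81,BIS90}. The class $\FNC$ consists of the functions of polynomial output length whose bits can be decided in $\NC$. It is closed under composition and under parallel application to polynomially many arguments. It contains iterated addition, iterated multiplication and division of integers \cite{HAB02}. A \emph{dyadic} number is a rational whose denominator is a power of two. Such numbers are always written in binary positional notation, and $\D$ denotes the semiring of nonnegative dyadic numbers.

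An \emph{arithmetic formula} of depth $d$ is a complete binary tree of depth $d$ whose inner nodes are labelled $+$ or $\times$ and whose leaves are labelled $0$ or $1$. Incomplete trees are padded by adding zeros. The root has number $0$, and node $y$ has children $2y+1$ and $2y+2$.

\begin{definition}
A function $f$ is in $\cNC$ if $f(w)$ is the value of an arithmetic formula of depth $O(\log n)$ whose nodes and labels are first-order definable in $\mathcal A_w$.
\end{definition}

This is the circuit of the usual definition unfolded into a tree. For the main theorem we only use that the formula can be computed from $w$ in $\FNC$, so the choice among the standard notions of uniformity plays no role.

A \emph{uniform projection} maps $w$ to a word over a fixed alphabet whose length is polynomially bounded and depends only on $n$. Each letter is selected from two alternatives by one bit of $w$. The index of that bit and the two alternatives are first-order definable from the position, using only the built-in symbols.

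\begin{definition}
A function $f$ is in $\cBW$ if there are a constant $m$, finitely many matrices $M_a\in\N^{m\times m}$, a row $\mathbf p\in\N^m$, a column $\mathbf q\in\N^m$ and a uniform projection $w\mapsto a_1\cdots a_\ell$ such that
\[
f(w)=\mathbf p\,M_{a_1}\cdots M_{a_\ell}\,\mathbf q .
\]
\end{definition}

The matrices describe a finite automaton with $m$ states and parallel edges, and $f$ counts its accepting paths. Parallel edges can be removed by duplicating states. We use Barrington's theorem in the following uniform form.

\begin{theorem}[\cite{Bar89,BIS90}]\label{thm-bar}
For every language $A\in\NC$ there is a uniform projection to words over $S_5$ whose product is the cycle $(1\,2\,3\,4\,5)$ on inputs in $A$, and the identity on all other inputs.
\end{theorem}

\section{Connecting Branching Programs and Logic}\label{sect-logic}

We first observe that the matrices of a program may have large entries and may be computed from the input. This is a slight extension of the inclusion $\FNC\subseteq\cBW$ from \cite{CMTV98}.

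\begin{definition}
A \emph{positive program} of constant dimension $m$ for a function $f\colon\{0,1\}^*\to\D$ is an $\FNC$ function that maps $w$ to a row $\mathbf p\in\D^m$, matrices $A_1,\dots,A_L\in\D^{m\times m}$ and a column $\mathbf q\in\D^m$ with
\[
f(w)=\mathbf p\,A_1\cdots A_L\,\mathbf q .
\]
It is \emph{integral} if all entries are in $\N$.
\end{definition}

\begin{lemma}\label{lem-programs}
If $f$ has an integral positive program, then $f\in\cBW$. If $f$ has any positive program, then $2^{n^c}f\in\cBW$ for all sufficiently large constants $c$. In both cases the automaton has $10m$ states and depends only on the dimension $m$.
\end{lemma}

\begin{proof}
Turn $\mathbf p$ into the first row of an additional matrix and $\mathbf q$ into the first column of another. Then $f(w)$ is the $(1,1)$-entry of a matrix product.

Suppose the program is integral. For $B\in\{0,1\}^{m\times m}$, let $H_B$ and $S$ be the $2m\times2m$ matrices that act on pairs of rows by
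\[
(\mathbf u,\mathbf v)H_B=(\mathbf u,\,2\mathbf v+\mathbf uB),\qquad
(\mathbf u,\mathbf v)S=(\mathbf v,\mathbf 0).
\]
If $A=\sum_{j=0}^{r}2^jB_j$ is the entrywise binary expansion of $A$, then
\[
(\mathbf u,\mathbf 0)\,H_{B_r}\cdots H_{B_0}\,S=(\mathbf uA,\mathbf 0).
\]
Hence $f(w)$ is the $(1,1)$-entry of a product $M_{a_1}\cdots M_{a_\ell}$ of matrices from a fixed finite set, where the word $a_1\cdots a_\ell$ is computed in $\FNC$. Padding with identity matrices makes $\ell$ a fixed power of $n$.

It remains to replace this word by a projection. Take five blocks of $2m$ coordinates and let $S_5$ permute the blocks. Let $C_a$ act as $M_a$ on the second block and as the identity on the others. Apply Theorem~\ref{thm-bar} to the predicate ``$a_t=a$'', with the position $t$ appended to $w$ in binary, and let $\pi_{t,a}$ be the resulting word of permutations. Consider the sequence
\[
\pi_{t,a}\;C_a\;\pi_{t,a}\,\pi_{t,a}\,\pi_{t,a}\,\pi_{t,a}.
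\]
It returns every vector supported on the first block to that block. The vector is multiplied by $M_a$ if $a_t=a$ and is unchanged otherwise. Concatenating these sequences over all $a$ and over $t=1,\dots,\ell$ gives the required uniform projection.

For a general positive program, pad so that there are exactly $n^e$ matrices, each with entries of at most $n^e$ binary places. Multiply every matrix by $2^{n^e}$. For $c\ge2e$, multiply the first one also by $2^{n^c-n^{2e}}$. This gives an integral program for $2^{n^c}f$. \qed
\end{proof}

We now define the two fragments. They count assignments to relation variables, since a bounded range of values is what keeps the width bounded.

\begin{definition}
A function $f$ is in $\cSucc$ if there are $k$-ary relation variables $R_1,\dots,R_r$ and a formula $\forall\bar y\,\psi$ such that
\[
f(w)=\bigl|\{(\mathbf R_1,\dots,\mathbf R_r)\mid \mathcal A_w\vDash\forall\bar y\,\psi(\mathbf R_1,\dots,\mathbf R_r,\bar y)\}\bigr|,
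\]
where $\psi$ is a Boolean combination of atoms $R_i(\bar y)$ and $R_i(\bar y+1)$ and of first-order formulae that mention no $R_i$. The class $\cTree$ is defined in the same way with the atoms $R_i(\bar y)$, $R_i(2\bar y+1)$ and $R_i(2\bar y+2)$. An atom whose argument is at least $n^k$ is false.
\end{definition}

The atoms abbreviate first-order formulae, so both classes are syntactic fragments of first-order counting.

\begin{theorem}\label{thm-logic}
$\cAC\subsetneq\cSucc=\cBW\subseteq\cTree=\cNC$.
\end{theorem}

\begin{proof}
An assignment to the $R_i$ gives every tuple a label in $\{0,1\}^r$.

Let $f\in\cSucc$. Let $T_y$ be the $0$-$1$ matrix whose $(\sigma,\sigma')$-entry tells whether $\psi$ holds at $y$ when $y$ and $y+1$ have labels $\sigma$ and $\sigma'$. Then $f(w)$ is the sum of the column of $T_0\cdots T_{n^k-1}$ indexed by $0^r$. By Lemma~\ref{lem-programs}, $f\in\cBW$.

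Conversely, let $f\in\cBW$. We may assume that there is one initial and one final state and that the word has length $n^k$. Encode the edges of the automaton by labels. Let $\psi$ say that the label of $\bar y$ is an edge available for the letter at $\bar y$, that consecutive edges fit together, and that the path starts and ends in the correct states. The satisfying assignments are exactly the accepting paths. Multiplying the matrices along a balanced tree shows $\cBW\subseteq\cNC$ \cite{CMTV98}.

Let $f\in\cNC$. Choose $k$ so that all nodes of the formula have numbers below $n^k$, and use one relation to mark a proof tree. We require that the root is marked, that a marked $+$-node has exactly one marked child, and that a marked $\times$-node has two. No other tuple has a marked child, and every marked leaf has label $1$. The number of markings is $f(w)$.

Conversely, let $f\in\cTree$. Let $N(y,\sigma)$ count the labellings of the subtree at $y$ that give $y$ the label $\sigma$ and satisfy $\psi$ throughout the subtree. For $y\ge n^k$ put $N(y,\sigma)=[\sigma=0^r]$. Then $f(w)=\sum_\sigma N(0,\sigma)$, and for $y<n^k$,
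\[
N(y,\sigma)=\sum_{\sigma',\sigma''}[\psi(y,\sigma,\sigma',\sigma'')]\cdot N(2y+1,\sigma')\cdot N(2y+2,\sigma'').
\]
Unfold this recursion with one fixed gadget per step. The resulting formula has depth $O(\log n)$. The address of a node splits into blocks of constant length from which $y$ and $\sigma$ can be read off, so its labels are first-order definable.

Finally, $\cAC\subseteq\FNC$ by \cite{HAB02}, and $\FNC\subseteq\cBW$. The support of a $\cAC$ function is in $\mathrm{AC}^0$, so by \cite{FSS84} the characteristic function of parity witnesses strictness. \qed
\end{proof}

\section{Estimating the Gates of a Formula}\label{sect-estimates}

In this section and the next, $T$ is an arithmetic formula of depth $d\ge1$. We write $f_v$ for the value of node $v$, and $v0$, $v1$ for its children. A node is \emph{live} if $f_v>0$ and \emph{dead} otherwise. Liveness is decided by Boolean evaluation of $T$, hence in $\NC$.

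\begin{lemma}\label{lem-estimates}
Let $k\ge1$ be a constant and $\eta=2^{-kd}$. From $T$ one can compute in $\FNC$, for every node $v$, an integer $s_v$ with $0\le s_v\le2^d$ and a dyadic number $b_v$ such that $u_v=2^{-s_v}f_v$ satisfies:
\begin{enumerate}
\item If $v$ is live, then $\frac12\le u_v\le2$ and $|u_v-b_v|\le\eta$.
\item If $v$ is dead or a leaf, then $u_v=b_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
We pass to logarithms. Assign to each inner node $v$ a function $g_v\colon\mathbb R^2\to\mathbb R$:
\begin{itemize}
\item $g_v(a,b)=a+b$ if $v$ is a live $\times$-node;
\item $g_v(a,b)=\log(2^a+2^b)$ if $v$ is a $+$-node with two live children;
\item the projection onto the live child if $v$ is a $+$-node with exactly one;
\item $g_v=0$ if $v$ is dead.
\end{itemize}
This relabelling is in $\FNC$, so we take it as part of the input. Put $y_v=0$ at leaves and $y_v=g_v(y_{v0},y_{v1})$ at inner nodes. Then $y_v=\log f_v$ for live $v$, and $0\le y_v\le2^h-1$ at height $h$. All the functions $g_v$ satisfy
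\begin{equation}\label{eq-lip}
|g_v(a,b)-g_v(a',b')|\le2\max(|a-a'|,|b-b'|).
\end{equation}

Fix an $\FNC$ function $\mathrm{rd}(g,a,b,j)$ that returns an integer within distance $1$ of $2^jg(a,b)$. Here $g$ is one of the functions above, $a$ and $b$ are dyadic, and the integer $j$ is given in unary with a sign. Only the second case needs comment. There
\[
g(a,b)=\max(a,b)+\log(1+2^{-|a-b|}).
\]
The last term can be dropped if $|a-b|\ge|j|+3$. Otherwise it suffices to sum $O(|j|+1)$ terms of the series for $\exp$ and for $\ln(1+x)=2\,\mathrm{artanh}\frac{x}{2+x}$, $0\le x\le1$. This takes only iterated sums, iterated products and divisions.

\smallskip
\emph{Signed digits.} For $j\in\mathbb Z$ put $z_{v,j}=0$ if $v$ is a leaf or $j\le-d$. Otherwise put
\begin{equation}\label{eq-z}
z_{v,j}=\mathrm{rd}\bigl(g_v,\ 2^{-j-2}z_{v0,j+2},\ 2^{-j-2}z_{v1,j+2},\ j\bigr).
\end{equation}
By induction on the height,
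\begin{equation}\label{eq-error}
|z_{v,j}-2^jy_v|\le2 .
\end{equation}
This is clear for leaves and for $j\le-d$. In (\ref{eq-z}) both arguments have error at most $2^{-j-1}$. By (\ref{eq-lip}) they cause an error of at most $1$ in $2^jg_v$, and rounding adds at most $1$.

Define the digits $e_{v,j}=z_{v,j}-2z_{v,j-1}$. By (\ref{eq-error}) they lie in $\{-6,\dots,6\}$, and
\begin{equation}\label{eq-sum}
z_{v,j}=\sum_{i=-d+1}^{j}2^{j-i}e_{v,i}.
\end{equation}
By (\ref{eq-z}) and (\ref{eq-sum}), the digit $e_{v,j}$ is determined by $g_v$ and the digits $e_{v0,i}$, $e_{v1,i}$ with $-d<i\le j+2$.

\smallskip
\emph{Computing a digit.} Let $J=kd+3$. For $-d<j\le J$ we decide whether $e_{v,j}=e$ by the following alternating procedure $\textsc{Check}(v,j,e)$.
\begin{enumerate}
\item If $v$ is a leaf, accept iff $e=0$.
\item For $i=j+2,\,j+1,\,\dots,\,-d+1$, in this order, play one round. Existentially guess $p_i,q_i\in\{-6,\dots,6\}$. Then universally choose among passing control to $\textsc{Check}(v0,i,p_i)$, passing control to $\textsc{Check}(v1,i,q_i)$, and continuing.
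\item After the last round, accept iff (\ref{eq-z}) and (\ref{eq-sum}) yield the digit $e$ when the $p_i$ and $q_i$ are taken as the digits of the children.
\end{enumerate}
Correctness, for all $j>-d$, follows by induction on the height. If $e=e_{v,j}$, guessing the true digits makes every branch accept. Conversely, consider an accepting computation and follow the branch that always continues. Each guess on it is confirmed by a recursive call and is therefore correct. So step~3 gives $e=e_{v,j}$.

We next bound the running time. If a call with index $j$ passes control in its $t$-th round, the new index is $j'=j+3-t$, that is, $t=j-j'+3$. Along one branch these numbers telescope. There are at most $d$ recursive calls, and a final call with index $j^*$ plays at most $j^*+d+2$ rounds. The total number of rounds is therefore at most
\[
(J-j^*+3d)+(j^*+d+2)=J+4d+2 .
\]
Each round takes constant time. The machine appends the guesses to one tape, keeps the address of $v$ on another, and stores $i$ as a head position. Step~3 is reached at most once on a branch. It reads the label $g_v$ and decides an $\NC$ predicate of a string of length $O(d)$, which takes alternating time $O(d)$. As $T$ has more than $2^d$ nodes, the procedure runs in alternating logarithmic time.

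\smallskip
\emph{The estimates.} By (\ref{eq-sum}) we obtain $\tilde y_v=2^{-J}z_{v,J}$ in $\FNC$, and $|\tilde y_v-y_v|\le\eta/4$. For a live inner node, let $s_v$ be an integer nearest to $\tilde y_v$. Compute $b_v$ within $\eta/2$ of $2^{\tilde y_v-s_v}$ by the exponential series. Both $y_v-s_v$ and $\tilde y_v-s_v$ lie in $[-1,1]$, where $x\mapsto2^x$ has derivative below $2$. This proves the first claim for such nodes. For dead nodes and leaves take $s_v=0$ and $b_v=f_v$. \qed
\end{proof}

\section{A Barrington Theorem for $\cNC$}\label{sect-main}

We now go from estimates to exact values. Keep the notation of Lemma~\ref{lem-estimates} and put $\delta_v=u_v-b_v$. We do not know how to compute these errors in $\FNC$. They do, however, satisfy an exact recursion whose coefficients we can compute.

\begin{lemma}\label{lem-errors}
For every inner node $v$ one can compute in $\FNC$ dyadic numbers with $|\alpha_v|,|\beta_v|,|\gamma_v|\le32$ and $|\rho_v|\le64\eta$ such that
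\begin{equation}\label{eq-delta}
\delta_v=\alpha_v\delta_{v0}+\beta_v\delta_{v1}+\gamma_v\delta_{v0}\delta_{v1}+\rho_v .
\end{equation}
\end{lemma}

\begin{proof}
If $v$ is dead, take all four numbers to be $0$.

If $v$ is a live $\times$-node, then both children are live and $u_v=\lambda u_{v0}u_{v1}$ with $\lambda=2^{s_{v0}+s_{v1}-s_v}$. The three values lie in $[\frac12,2]$, so $\lambda\le8$. Take
\[
\alpha_v=\lambda b_{v1},\quad\beta_v=\lambda b_{v0},\quad\gamma_v=\lambda,\quad\rho_v=\lambda b_{v0}b_{v1}-b_v .
\]

If $v$ is a live $+$-node, let $\lambda_i=2^{s_{vi}-s_v}$ if the child $vi$ is live, and $\lambda_i=0$ otherwise. Then $u_v=\lambda_0u_{v0}+\lambda_1u_{v1}$. Both summands are nonnegative, so $\lambda_i\le4$. Take
\[
\alpha_v=\lambda_0,\quad\beta_v=\lambda_1,\quad\gamma_v=0,\quad\rho_v=\lambda_0b_{v0}+\lambda_1b_{v1}-b_v .
\]

In each case (\ref{eq-delta}) follows by expanding. Since $\eta\le\frac12$, all estimates lie in $[0,\frac52]$. Hence $|\alpha_v|,|\beta_v|\le20$ and $|\gamma_v|\le8$. Solving (\ref{eq-delta}) for $\rho_v$ gives $|\rho_v|\le\eta+40\eta+8\eta^2\le64\eta$. \qed
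\end{proof}

For distinct $i,j\in\{1,2,3\}$, let $E_{ij}(t)$ be the $3\times3$ identity matrix with the additional entry $t$ in position $(i,j)$. We call it an \emph{elementary matrix} with \emph{parameter} $t$. The next lemma is the construction of Ben-Or and Cleve \cite{BC92}, applied to (\ref{eq-delta}) with the scalars pushed towards the leaves.

\begin{lemma}\label{lem-boc}
Given $T$, a node $v$ of height $h$, distinct $i,j$ and a dyadic number $\mu$, one can compute in $\FNC$ a sequence $W(v,i,j,\mu)$ of $8^h$ elementary matrices with product $E_{ij}(\mu\delta_v)$. All its parameters are dyadic and have absolute value at most $2\cdot32^h\,\eta\,\max(1,|\mu|)$.
\end{lemma}

\begin{proof}
At a leaf, $\delta_v=0$ and we take the single matrix $E_{ij}(0)$. At an inner node, let $l$ be the third index and concatenate
\begin{align*}
&W(v0,i,j,\mu\alpha_v),\quad W(v1,i,j,\mu\beta_v),\\
&W(v0,i,l,\mu\gamma_v),\quad W(v1,l,j,1),\quad W(v0,i,l,-\mu\gamma_v),\quad W(v1,l,j,-1),\\
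&E_{ij}(\mu\rho_v),\quad\text{and $2\cdot8^{h-1}-1$ copies of $E_{ij}(0)$.}
\end{align*}
The product is $E_{ij}(\mu\delta_v)$ by (\ref{eq-delta}) and the identities
\[
E_{ij}(s)E_{ij}(t)=E_{ij}(s+t),\qquad E_{il}(s)E_{lj}(t)E_{il}(-s)E_{lj}(-t)=E_{ij}(st).
\]
The bound on the parameters follows by induction. Indeed, $|\mu\rho_v|\le64\eta|\mu|$, and each recursive call increases $\max(1,|\mu|)$ by a factor of at most $32$.

To compute the matrix at a given position, write the position in base $8$. Its digits specify the chain of recursive calls, up to the first digit equal to $6$ or $7$. The index pair along this chain is computed by a finite automaton. The parameter is $0$ or, up to sign, a product of at most $h+1$ numbers taken from $\mu$ and the coefficients of Lemma~\ref{lem-errors}. The digits determine which ones. All of this is in $\FNC$. \qed
\end{proof}

The parameters may be negative, but they are small compared with the reciprocal of the length of the sequence. This lets us remove the signs.

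\begin{lemma}\label{lem-positive}
Let $f(w)$ be the value of an arithmetic formula computed from $w$ in $\FNC$, and let $a\ge1$ be an integer constant. There are $\D$-valued functions $f^-,f^+\in\FNC$ with
\[
f^-\le f\le f^+\qquad\text{and}\qquad f^+-f^-\le n^{-a}f
\]
such that each of $f-f^-$, $f^+-f$ and $f$ has a positive program of dimension $7$.
\end{lemma}

\begin{proof}
Pad the formula so that its depth satisfies $d\ge\log n$. If the root is dead, put $f^\pm(w)=0$ and let all three programs output $\mathbf q=\mathbf 0$. Otherwise set
\[
\varepsilon=2^{-ad-3},\qquad L=8^d,\qquad\tau=\varepsilon/L .
\]
Apply Lemma~\ref{lem-estimates} with $k=2a+15$, so that $\eta\le\varepsilon^2\,2^{-8d-1}$. Write $s,b,\delta$ for the values at the root. Thus $f(w)=2^s(b+\delta)$.

Lemma~\ref{lem-boc}, applied to the root with $\mu=1/\varepsilon$, gives elementary matrices $G_1,\dots,G_L$ with product $E_{13}(\delta/\varepsilon)$. Each of their parameters $t$ satisfies
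\begin{equation}\label{eq-small}
|t|\le2\cdot32^d\,\eta/\varepsilon\le\varepsilon\,2^{-3d}=\tau .
\end{equation}
Put $x_0=(\varepsilon,0,0)$ and $x_r=x_{r-1}G_r$. Then $x_L=(\varepsilon,0,\delta)$. Introduce the slowly growing offset $\theta_r=\varepsilon+r\tau$, which ends at $\theta_L=2\varepsilon\le1$, and consider
\[
X_r=\bigl(1,\ \theta_r+x_{r,1},\ \theta_r-x_{r,1},\ \theta_r+x_{r,2},\ \theta_r-x_{r,2},\ \theta_r+x_{r,3},\ \theta_r-x_{r,3}\bigr).
\]
The initial vector $X_0=(1,2\varepsilon,0,\varepsilon,\varepsilon,\varepsilon,\varepsilon)$ lies in $\D^7$.

Suppose $G_r=E_{ij}(t)$. This matrix adds $t\,x_{r-1,i}$ to coordinate $j$ and fixes the others. Write $t=\kappa|t|$ with $\kappa\in\{1,-1\}$. For $\sigma\in\{1,-1\}$ and $l\ne j$ we have
\begin{align*}
\theta_r+\sigma x_{r,j}&=(\theta_{r-1}+\sigma x_{r-1,j})+|t|\,(\theta_{r-1}+\sigma\kappa\,x_{r-1,i})+(\tau-|t|\theta_{r-1})\cdot1,\\
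\theta_r+\sigma x_{r,l}&=(\theta_{r-1}+\sigma x_{r-1,l})+\tau\cdot1 .
\end{align*}
These equations express $X_r$ as $X_{r-1}A_r$. By (\ref{eq-small}) and $\theta_{r-1}\le1$, all entries of $A_r$ are in $\D$. They depend only on $G_r$, $\tau$ and $\theta_{r-1}$, and not on the vectors $x_r$. Hence $A_1,\dots,A_L$ can be computed in $\FNC$.

Put $f^\pm(w)=2^s(b\pm2\varepsilon)$. These numbers are in $\D$ because $b\ge\frac12-\eta\ge2\varepsilon$. Since $2^s\le2f(w)$,
\[
f^+(w)-f^-(w)=4\varepsilon\,2^s\le8\varepsilon f(w)\le n^{-a}f(w).
\]
Finally, the coordinates of $X_L=X_0A_1\cdots A_L$ satisfy
\begin{align*}
f(w)-f^-(w)&=2^s(2\varepsilon+\delta)=2^sX_{L,6},\\
f^+(w)-f(w)&=2^s(2\varepsilon-\delta)=2^sX_{L,7},\\
f(w)&=f^-(w)\,X_{L,1}+2^sX_{L,6}.
\end{align*}
Each right-hand side is $X_L\mathbf q$ for a column $\mathbf q\in\D^7$ computed in $\FNC$. This gives the three programs. It also gives $f^-\le f\le f^+$, as $X_L$ is nonnegative. \qed
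\end{proof}

\begin{theorem}\label{thm-main}
For every $f\in\cNC$ and every sufficiently large constant $c$, the function $2^{n^c}\cdot f$ is in $\cBW$. A single automaton with $70$ states serves for all $f$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem-positive}, $f$ has a positive program of dimension $7$. Apply Lemma~\ref{lem-programs}. \qed
\end{proof}

A $c$-ary relation variable that is counted but does not occur in a formula multiplies the count by exactly $2^{n^c}$. Theorems~\ref{thm-logic} and~\ref{thm-main} therefore give the following.

\begin{corollary}
For every $\cTree$ definition there is a constant $c$ such that, after adding one unused relation variable of arity $c$, the function it defines is in $\cSucc$.
\end{corollary}

The factor disappears over $\D$. Define $\cNC(\D)$ by allowing $\frac12$ as a third leaf label. Define $\cBW(\D)$ by allowing entries from $\D$ in the fixed matrices and vectors.

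\begin{corollary}\label{cor-dyadic}
$\cNC(\D)=\cBW(\D)$.
\end{corollary}

\begin{proof}
For $\supseteq$, multiply the matrices along a balanced tree.

For $\subseteq$, let $f$ be given by a formula of depth $d$. Double every leaf, and multiply every $+$-node of height $h$ by $2^{2^{h-1}}$. By induction, this scales each node of height $h$ by $2^{2^h}$. The new constants have formulae of depth $O(d)$ over $\N$. So $2^{2^d}f$ is the value of an arithmetic formula over $\N$ computed in $\FNC$.

By Lemma~\ref{lem-positive} this function has a positive program, and dividing $\mathbf q$ by $2^{2^d}$ gives one for $f$. By Lemma~\ref{lem-programs}, $2^{n^c}f\in\cBW$ for some $c$. Appending $n^c$ copies of the matrix $\frac12I$ yields $f$. \qed
\end{proof}

\section{$\cBW$ Compared to $\GapNC$}\label{sect-gap}

The class $\GapNC$ consists of the differences of two $\cNC$ functions. The main theorem extends to every difference that retains an inverse polynomial fraction of the larger function.

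\begin{theorem}\label{thm-gap}
Let $f,g\in\cNC$ satisfy $g\le(1-n^{-a})f$ for some integer constant $a\ge1$. Then $2^{n^c}(f-g)\in\cBW$ for all sufficiently large $c$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem-positive} to $f$ and to $g$ with exponent $a+1$. Since $g\le f$ and $n\ge2$,
\[
f^--g^+\ge f-g-2n^{-a-1}f\ge0 .
\]
Hence $f^--g^+$ is a $\D$-valued $\FNC$ function, so it has a positive program of dimension $1$. All three summands of
\[
f-g=(f-f^-)+(f^--g^+)+(g^+-g)
\]
thus have positive programs. Pad them to equal length, combine them into block-diagonal matrices, and apply Lemma~\ref{lem-programs}. \qed
\end{proof}

Weakening the hypothesis to $g\le f$ would have a Boolean consequence. For $h\in\GapNC$, the function $h^2$ is a nonnegative member of $\GapNC$. If $2^{n^c}h^2\in\cBW$, then the zero set of $h$ is in $\NC$. So the class $\mathrm C_=\NC$ of all such zero sets \cite{CMTV98,DMRTV12} would collapse to $\NC$.

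\section{Conclusion}\label{sect-conclusion}

We have shown that counting proof trees in logarithmic depth and counting paths in constant width give the same functions, up to a power of two that depends only on the input length. No subtraction is used, and over the nonnegative dyadic rationals the two models coincide. Several questions remain.

\begin{enumerate}
\item Can the factor $2^{n^c}$ be removed? By Theorem~\ref{thm-main}, it would suffice to show that $\cBW$ is closed under exact division by $2^{n^c}$.

\item Is $\cNC=\FNC$? Our program obtains the leading bits of $f$ by Boolean computation and all the others by counting. Jung's bound \cite{Jun85} is, to our knowledge, still the best for computing all bits.

\item Corollary~\ref{cor-dyadic} adds $\D$ to the semirings over which formulae and bounded width agree on Boolean inputs. The Boolean semiring \cite{Bar89} and all rings \cite{BC92} are others. Which finitely generated semirings have this property?
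\end{enumerate}

\end{document}
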